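\documentclass{article}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\St}{\widetilde{\Sigma}}
\newcommand{\Bt}{\widetilde{B}}
\newcommand{\mt}{\widetilde{\mu}}

\begin{document}
\title{On the Beauville form of O'Grady's tenfold\\ and its exceptional divisor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Rapagnetta's theorem on the second Betti number, the
Beauville form and the Fujiki constant of O'Grady's ten dimensional irreducible
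symplectic variety. Restriction to the exceptional divisor reduces all three
to the corresponding invariants of the Hilbert square of a K3 surface.
\end{abstract}

\section*{Introduction}
A compact K\"ahler manifold $V$ of dimension $2n$ is irreducible symplectic if it is
simply connected and $H^{0}(V,\Omega^{2}_{V})$ is spanned by a symplectic form.
By the work of Beauville and Fujiki \cite{Be83,Fu87}, the group $H^{2}(V,\Z)$ then carries
an indivisible integral symmetric bilinear form $q_{V}$, nondegenerate of signature
$(3,b_{2}(V)-3)$, such that
\begin{equation}\label{fujiki}
\int_{V}x^{2n}=c_{V}\,q_{V}(x,x)^{n}\qquad\text{for all }x\in H^{2}(V,\C),
\end{equation}
with $c_{V}$ a positive rational number. One calls $q_{V}$ the Beauville form and $c_{V}$ the
Fujiki constant. Both are invariant under deformation.

O'Grady \cite{OG99} obtained a ten dimensional example $\M$ by resolving a moduli space
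of sheaves on a K3 surface $X$, and he showed that $b_{2}(\M)\ge 24$. The invariants of
$\M$ were found by Rapagnetta \cite{Ra08}. They appear in the table below, together with
the classical ones of the Hilbert square $X^{[2]}$.
\[
\begin{array}{|c|c|c|c|c|}
\hline
V & \dim V & b_{2}(V) & c_{V} & (H^{2}(V,\Z),q_{V})\\
\hline
X^{[2]} & 4 & 23 & 3 & U^{\oplus3}\oplus(-E_{8})^{\oplus2}\oplus(-2)\\
\hline
\M & 10 & 24 & 945 & U^{\oplus3}\oplus(-E_{8})^{\oplus2}\oplus\Lambda\\
\hline
\end{array}
\]
The sums are orthogonal, $U^{\oplus3}\oplus(-E_{8})^{\oplus2}$ is the K3 lattice, and
$\Lambda$ has Gram matrix $\left(\begin{smallmatrix}-6&3\\3&-2\end{smallmatrix}\right)$.
We deduce the second row from the first, and we recover the explicit basis of
$H^{2}(\M,\Z)$ given in \cite{Ra08} (Theorems \ref{betti}, \ref{basis} and \ref{main}).

Most of \cite{Ra08} is devoted to the inequality $b_{2}(\M)\le24$. It is proved there by
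comparing the Leray spectral sequences of two Lagrangian fibrations, one on a birational
model of $\M$ and one on a deformation of $X^{[5]}$. This involves the invariant cycle
theorems and a study of sheaves on reducible curves. The lattice and the Fujiki constant
are then obtained from the Donaldson polynomial of a K3 surface.
Later de Cataldo, Rapagnetta and Sacc\`a \cite{dCRS21} computed all the Hodge numbers of $\M$ by
applying a refinement of Ng\^o's support theorem to the same fibrations. The approach to the
Hodge numbers in \cite{GKLR} takes $b_{2}(\M)=24$ as an input.

Our proof rests on the following observation. Outside a subset of codimension three in
$\M$, the exceptional divisor of the resolution is a $\PP^{1}$-bundle over the space of unordered pairs
of distinct points of $X^{[2]}$. This bundle has second Betti number $23+1$, and
formula (\ref{fujiki}) forces $H^{2}(\M,\Q)$ to inject into its cohomology.
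The same argument gives integral generators. No Lagrangian fibration or birational model is needed, and
the value of the Donaldson polynomial becomes a consequence.

Apart from (\ref{fujiki}), we quote only the facts (A)--(D) stated below, all of which predate
\cite{Ra08}. Several steps that we prove along the way are due to others.
The intersection numbers of the two divisors in Lemma \ref{degrees}, and the idea of
combining (\ref{fujiki}) with integration along their rulings, come from \cite{Ra08}.
The degree of the determinant bundle in Lemma \ref{degrees}, the relation in
Lemma \ref{relation} and the vanishing used to prove it are in Perego's paper
\cite{Pe10}, where the relation is derived with the help of Rapagnetta's theorem.
That a product of two nonzero classes of degree two is nonzero is a special case of a
theorem of Verbitsky \cite{Ve96}, and the proportionality (\ref{dual}) is an instance of a general
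property of prime exceptional divisors \cite{Ma13}. Finally, restriction to the smallest
singular stratum of a moduli space is used in \cite{OPR} to study monodromy, the second cohomology
being already known there.

\section{The second Betti number of $\M$}
Cohomology has integer coefficients unless others are shown. We use the same symbol
for a divisor and its class, and we write $q_{V}(x)$ for $q_{V}(x,x)$.

Let $X$ be a K3 surface whose Picard group is generated by an ample class of square $2$, and
put $Y=X^{[2]}$. Let $M$ be the moduli space of semistable sheaves on $X$ with Mukai vector
$(2,0,-2)$. These sheaves have rank $2$, $c_{1}=0$, $c_{2}=4$ and $\chi=0$.

\medskip\noindent{\bf (A) The resolution} (\cite{OG99}; \cite[Th\'eor\`eme 1.1, \S2, \S4]{LS06}).
The singular locus $\Sigma$ of $M$ is the image of
\[\iota:Y\times Y\rightarrow M,\qquad (Z,W)\mapsto[I_{Z}\oplus I_{W}].\]
The blow up $\pi:\M\rightarrow M$ of the reduced subvariety $\Sigma$ is an irreducible
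symplectic variety of dimension ten, and $\St=\pi^{-1}(\Sigma)$ is a prime divisor.
Let $\Delta\subset Y\times Y$ be the diagonal and set $\Omega=\iota(\Delta)$. The variety
$\Sigma^{0}=\Sigma\setminus\Omega$ is smooth, $(Y\times Y)\setminus\Delta$ is an unramified double cover of it, and
$\St^{0}=\pi^{-1}(\Sigma^{0})$ is a $\PP^{1}$-bundle over it in the classical topology.
The fibers of $\pi$ over $\Omega$ have dimension three.

\medskip\noindent{\bf (B) Two kinds of classes on $M$.}
Let $\varphi:M\rightarrow M^{U}$ be the map to the Uhlenbeck compactification,
$\mu:H^{2}(X)\rightarrow H^{2}(M^{U})$ the Donaldson morphism \cite{Li93,Mo93,FM94}, and $L$ the
determinant line bundle on $M$ attached to $\cO_{X}$, obtained by descent from the Quot scheme
\cite[Theorem 8.1.5]{HL97}. Suppose that $\cF$ is a flat family of sheaves of $M$, with trivial determinant,
over a smooth variety $S$. Let $f:S\rightarrow M$ be its modular map and $p_{X},p_{S}$ the
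projections of $X\times S$. Then
\[
f^{*}\varphi^{*}\mu(\alpha)=p_{S*}\big(c_{2}(\cF)\,p_{X}^{*}\alpha\big),
\qquad f^{*}L\simeq\det Rp_{S*}\cF .
\]

\medskip\noindent{\bf (C) The Hilbert square} \cite{Be83}.
Let $\cZ\subset X\times Y$ be the universal subscheme. For $\alpha\in H^{2}(X)$ put
$\alpha^{[2]}=p_{Y*}([\cZ]\,p_{X}^{*}\alpha)$. Put also $\xi=-c_{1}(p_{Y*}\cO_{\cZ})$, which is half the
class of the divisor of nonreduced subschemes. Every element of $H^{2}(Y)$ is
uniquely of the form $\alpha^{[2]}+k\xi$ with $k\in\Z$, and
\[q_{Y}(\alpha^{[2]}+k\xi)=\int_{X}\alpha^{2}-2k^{2},\qquad c_{Y}=3.\]

\medskip
Set $\mt=\pi^{*}\varphi^{*}\mu$ and $\lambda=\pi^{*}c_{1}(L)$. Define
\[\nu:H^{2}(Y)\rightarrow H^{2}(M),\qquad
\nu(\alpha^{[2]}+k\xi)=\varphi^{*}\mu(\alpha)+k\,c_{1}(L),\]
and let $\theta=\pi^{*}\nu$, so that $\theta(\alpha^{[2]}+k\xi)=\mt(\alpha)+k\lambda$.
Let $\delta$ be a fiber of $\St^{0}\rightarrow\Sigma^{0}$. As $K_{\M}$ is trivial,
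adjunction gives $\St\cdot\delta=-2$.

\begin{thm}\label{betti}
The map $\theta$ is an isomorphism from $H^{2}(Y)$ onto
$\{y\in H^{2}(\M):y\cdot\delta=0\}$. In particular $b_{2}(\M)=24$.
\end{thm}

The theorem follows from two propositions. The first allows us to replace $\M$ by $\St^{0}$.

\begin{prop}\label{restriction}
The restriction map $H^{2}(\M,\Q)\rightarrow H^{2}(\St^{0},\Q)$ is injective.
\end{prop}

The second describes the cohomology of the base of $\St^{0}$. Here $p_{1}$ and $p_{2}$ are the
projections of $Y\times Y$.

\begin{prop}\label{base}
We have $\iota^{*}\nu(a)=p_{1}^{*}a+p_{2}^{*}a$ for all $a\in H^{2}(Y)$, and
$a\mapsto\nu(a)|_{\Sigma^{0}}$ induces an isomorphism from $H^{2}(Y)$ onto
$H^{2}(\Sigma^{0})/\mathrm{torsion}$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{betti}]
The sphere bundle $\St^{0}\rightarrow\Sigma^{0}$ has the Gysin sequence
\[0\longrightarrow H^{2}(\Sigma^{0})\stackrel{\pi^{*}}{\longrightarrow}H^{2}(\St^{0})
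\stackrel{\cdot\delta}{\longrightarrow}\Z .\]
Together with Proposition \ref{base}, it shows that $\theta$ is injective and that
$\theta(a)\cdot\delta=0$. It also shows that, if $y\cdot\delta=0$, then $y-\theta(a)$ restricts to a
torsion class on $\St^{0}$ for some $a\in H^{2}(Y)$. By Proposition \ref{restriction} the class
$y-\theta(a)$ is itself torsion, and so it vanishes because $\M$ is simply connected.
Since $\St\cdot\delta\neq0$, we obtain $b_{2}(\M)=b_{2}(Y)+1=24$.
\end{proof}

From now on we write $q=q_{\M}$. Differentiating (\ref{fujiki}) in two directions
$e$ and $y$ gives
\begin{equation}\label{polar}
9\int_{\M}x^{8}\,e\,y=c_{\M}\,q(x)^{3}\big(q(x)\,q(e,y)+8\,q(x,e)\,q(x,y)\big).
\end{equation}

\begin{proof}[Proof of Proposition \ref{restriction}]
Put $\M^{0}=\M\setminus\pi^{-1}(\Omega)$ and let $j:\St^{0}\rightarrow\M^{0}$ be the inclusion,
a closed embedding of manifolds. Suppose that $y\in H^{2}(\M,\Q)$ restricts to zero on $\St^{0}$.
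Then the cup product $\St\,y$ restricts on $\M^{0}$ to $j_{*}(y|_{\St^{0}})=0$. By (A),
$\pi^{-1}(\Omega)$ has complex dimension seven, so
\[H^{4}(\M,\M^{0};\Q)\simeq H_{16}(\pi^{-1}(\Omega),\Q)=0.\]
Hence $\St\,y=0$ in $H^{4}(\M,\Q)$. Now (\ref{polar}) gives an identity of quadratic forms in $x$:
\[q(\St,y)\,q(x)=-8\,q(x,\St)\,q(x,y).\]
The right side has rank at most two, while $q$ has rank at least three. So both sides vanish,
and one of the linear forms $q(\cdot,\St)$ and $q(\cdot,y)$ is zero. As $q$ is nondegenerate and
$\St\ne0$, we conclude that $y=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{base}]
The ideal sheaf $\cI$ of $\cZ$ has trivial determinant, $c_{2}(\cI)=[\cZ]$ and
$c_{1}(Rp_{Y*}\cI)=\xi$. The map $\iota$ is the modular map of the direct sum of the two
pull-backs of $\cI$ to $X\times Y\times Y$, so the formula for $\iota^{*}\nu$ follows from (B).

Since $\Delta$ has codimension four and $Y$ is simply connected,
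\[H^{2}((Y\times Y)\setminus\Delta)=p_{1}^{*}H^{2}(Y)\oplus p_{2}^{*}H^{2}(Y).\]
This group is torsion free, so $\nu(a)|_{\Sigma^{0}}$ is torsion only for $a=0$.
For $z\in H^{2}(\Sigma^{0})$ the class $\iota^{*}z$ is invariant under the exchange of the factors, and so it equals
$p_{1}^{*}a+p_{2}^{*}a$ for some $a\in H^{2}(Y)$. Then $z-\nu(a)|_{\Sigma^{0}}$ vanishes on a double cover, and by transfer it is
killed by $2$.
\end{proof}

\section{Integral generators of $H^{2}(\M)$}
To complete the image of $\theta$ to the whole of $H^{2}(\M)$ we need a class of degree one on $\delta$.
It is supplied by the sheaves that are not locally free.

\medskip\noindent{\bf (D) The boundary}
(\cite[\S3]{OG99}; see also \cite[\S1.1, Lemma 1.9.1 and its proof]{OG98}).
The complement $B\subset M$ of the locally free locus is a prime divisor containing $\Sigma$. The map
$\varphi$ sends it onto the symmetric product $X^{(4)}$ by taking $F$ to the cycle of
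$F^{\vee\vee}/F$. The open subset $B^{0}\subset B$ lying over the reduced cycles is a $\PP^{1}$-bundle
over them in the classical topology; in particular it is smooth. Its fiber over $x_{1}+\dots+x_{4}$ is
$(\PP^{1})^{4}/\!/\mathrm{PGL}_{2}$. It parametrizes the kernels of the surjections
$\cO_{X}^{\oplus2}\rightarrow\bigoplus_{i}\C_{x_{i}}$ given by four one dimensional quotients of $\C^{2}$, no three
of which coincide; these kernels are semistable. This fiber meets $\Sigma$ in three points, one
for each partition of $\{x_{1},\dots,x_{4}\}$ into two pairs.

\medskip
Let $\Bt$ and $\Bt^{0}$ be the strict transforms in $\M$ of $B$ and $B^{0}$, and let $\gamma\subset\Bt^{0}$ be that of a
general fiber of $B^{0}$.

\begin{thm}\label{basis}
The map $\mt$ is injective, and
$H^{2}(\M)=\mt(H^{2}(X))\oplus\Z\St\oplus\Z\Bt$.
\end{thm}

We use two lemmas.

\begin{lem}\label{degrees}
The degrees of $\mt(\alpha)$, $\lambda$, $\St$ and $\Bt$ on $\delta$ and $\gamma$ are
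\[
\begin{array}{|c|c|c|c|c|}
\hline
 & \mt(\alpha) & \lambda & \St & \Bt\\
\hline
\delta & 0 & 0 & -2 & 1\\
\hline
\gamma & 0 & -1 & 3 & -2\\
\hline
\end{array}\;.
\]
\end{lem}

\begin{lem}\label{relation}
We have $\lambda=\St+2\Bt$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{basis}]
By Theorem \ref{betti} the map $\mt$ is injective and, since $\Bt\cdot\delta=1$,
\[H^{2}(\M)=\theta(H^{2}(Y))\oplus\Z\Bt=\mt(H^{2}(X))\oplus\Z\lambda\oplus\Z\Bt.\]
By Lemma \ref{relation} we may replace $\lambda$ with $\St$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{degrees}]
As $\Sigma\subset B$, the ideal of $\Sigma$ cuts out on the smooth variety $B^{0}$ the reduced divisor
$T=\Sigma\cap B^{0}$. Blowing up a Cartier divisor changes nothing. Therefore $\pi$ identifies $\Bt^{0}$
with $B^{0}$, and the scheme $\St\cap\Bt^{0}$ with $T$. Since $T$ has degree three over
$X^{(4)}$, we get $\St\cdot\gamma=3$. Since $T$ is a dense open subset of $\Sigma$, the divisor $\Bt$
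cuts out a rational section of $\St\rightarrow\Sigma$, and $\Bt\cdot\delta=1$. The entries $-2$
come from adjunction. The zero entries hold because $\pi$ contracts $\delta$ and $\varphi\circ\pi$
contracts $\gamma$.

It remains to compute $\lambda\cdot\gamma$. Let $\gamma$ lie over $x_{1}+\dots+x_{4}$. Fix three
distinct quotients of $\C^{2}$ at $x_{1},x_{2},x_{3}$ and let the quotient at $x_{4}$ vary in $\PP^{1}$.
This defines a flat family $\cF$ of semistable sheaves by the exact sequence
\[0\rightarrow\cF\rightarrow\cO_{X\times\PP^{1}}^{\oplus2}\rightarrow
\Big(\bigoplus_{i=1}^{3}\cO_{\{x_{i}\}\times\PP^{1}}\Big)\oplus\cO_{\{x_{4}\}\times\PP^{1}}(1)
\rightarrow0,\]
which shows that $\det Rp_{\PP^{1}*}\cF\simeq\cO_{\PP^{1}}(-1)$. The modular map
$\PP^{1}\rightarrow\pi(\gamma)$ is the cross ratio and has degree one. So
$\lambda\cdot\gamma=-1$ by (B).
\end{proof}

\begin{proof}[Proof of Lemma \ref{relation}]
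Let $[F]\in M\setminus B$. Semistability gives $H^{0}(F)=0$. Since $F\simeq F^{\vee}$, Serre duality
gives $H^{2}(F)=0$, and then $H^{1}(F)=0$ because $\chi(F)=0$. On the part of the Quot scheme
lying over $M\setminus B$, the determinant of cohomology therefore has a canonical, hence equivariant,
trivialization. So $L$ is trivial on $M\setminus B$, and $\lambda=m\St+n\Bt$ for some integers $m,n$.
Taking degrees on $\delta$ and $\gamma$ we find $-2m+n=0$ and $3m-2n=-1$, that is, $m=1$ and $n=2$.
\end{proof}

\section{The Beauville form and the Fujiki constant of $\M$}

\begin{thm}\label{main}
The map $\mt$ embeds $H^{2}(X)$, with its intersection form, isometrically in $(H^{2}(\M),q)$.
Its image is orthogonal to the complementary summand $\Lambda=\Z\St\oplus\Z\Bt$, and
\[q(\St,\St)=-6,\qquad q(\St,\Bt)=3,\qquad q(\Bt,\Bt)=-2.\]
The Fujiki constant of $\M$ is $945$.
\end{thm}

The proof compares (\ref{polar}) with the following integrals.

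\begin{lem}\label{integrals}
Let $a\in H^{2}(Y)$, $\alpha\in H^{2}(X)$ and $y\in H^{2}(\M)$. Then
\begin{enumerate}
\item $\int_{\M}\theta(a)^{8}\,\St\,y=315\,q_{Y}(a)^{4}\,(y\cdot\delta)$,
\item $\int_{\M}\mt(\alpha)^{8}\,\Bt\,y=\big(\int_{X^{(4)}}\mu(\alpha)^{8}\big)\,(y\cdot\gamma)$.
\end{enumerate}
\end{lem}

\begin{proof}
The maps $\St\rightarrow\Sigma$ and $\Bt\rightarrow X^{(4)}$ are generically $\PP^{1}$-bundles over
irreducible varieties of dimension eight. They therefore push $y\cap[\St]$ forward to $(y\cdot\delta)[\Sigma]$, and
$y\cap[\Bt]$ to $(y\cdot\gamma)[X^{(4)}]$. The projection formula gives the second equality. It also gives
the first one, since by Proposition \ref{base} and (C)
\[\int_{\Sigma}\nu(a)^{8}=\frac12\int_{Y\times Y}(p_{1}^{*}a+p_{2}^{*}a)^{8}
=\frac12\binom{8}{4}\big(3\,q_{Y}(a)^{2}\big)^{2}=315\,q_{Y}(a)^{4}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
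The form $q$ is nondegenerate of rank $24$, so it does not vanish identically on the rank $22$ subgroup
$\mt(H^{2}(X))\subset\theta(H^{2}(Y))$. Let $(D,x)$ be either $(\St,\theta(a))$ or
$(\Bt,\mt(\alpha))$, where $x$ is chosen with $q(x)\neq0$. Lemma \ref{integrals} with $y=x$ gives
$\int_{\M}x^{9}D=0$, so $q(x,D)=0$ by (\ref{polar}). Thus (\ref{polar}) becomes
\[9\int_{\M}x^{8}\,D\,y=c_{\M}\,q(x)^{4}\,q(D,y)\qquad\text{for all }y.\]
Comparing with Lemma \ref{integrals}, we find rational numbers $s$ and $t$, nonzero because $q$ is
nondegenerate, such that
\begin{equation}\label{dual}
q(\St,y)=s\,(y\cdot\delta),\qquad q(\Bt,y)=t\,(y\cdot\gamma)\qquad\text{for all }y,
\end{equation}
and
\begin{equation}\label{fourth}
c_{\M}\,s\,q(\theta(a))^{4}=9\cdot315\,q_{Y}(a)^{4}.
\end{equation}
The last identity holds whenever $q(\theta(a))\ne0$, hence for all $a$ by Zariski density.

By (\ref{dual}) and Lemma \ref{degrees}, the classes $\St$ and $\Bt$ are orthogonal to
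$\mt(H^{2}(X))$, and
\[s=q(\St,\Bt)=3t,\qquad q(\St)=-6t,\qquad q(\Bt)=-2t.\]
By (\ref{fourth}) the quadratic forms $q\circ\theta$ and $q_{Y}$ are proportional. The factor is $t$,
because $q_{Y}(\xi)=-2$ and, by Lemma \ref{relation},
\[q(\theta(\xi))=q(\St+2\Bt)=-6t+12t-8t=-2t.\]
In particular $q(\mt(\alpha))=t\int_{X}\alpha^{2}$, and (\ref{fourth}) reduces to
$c_{\M}\,t^{5}=945$, so that $t>0$.

In view of Theorem \ref{basis}, we have shown that $q$ is $t$ times the form described in the statement.
Both forms are integral and indivisible. Hence $t=1$ and $c_{\M}=945$.
\end{proof}

\begin{rem}
Theorem \ref{main} and (\ref{fujiki}) give
$\int_{\M}\mt(\alpha)^{10}=\frac{10!}{5!\,2^{5}}\big(\int_{X}\alpha^{2}\big)^{5}$.
This is the formula for the Donaldson polynomial \cite[VII.2.17]{FM94} on which the computation in \cite{Ra08} relies.
\end{rem}

\end{document}
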